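\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\GIR}{\operatorname{GIR}}
\newcommand{\Berk}{\mathrm{Berk}}
\newcommand{\BPP}{\mathbf{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title[The Rumely--Winburn Lipschitz Bound]{A Short Proof of the Rumely--Winburn Lipschitz Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a nonconstant rational function over a complete, algebraically closed nonarchimedean field.
We give a short, elementary proof of Rumely and Winburn's bound for the Lipschitz constant of $\varphi$
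on the Berkovich projective line. The proof also improves their estimate in terms of the resultant.
\end{abstract}

\maketitle

Throughout, $K$ is an algebraically closed field, complete under a nonarchimedean absolute value $|\cdot|$,
and $\cO$ is its valuation ring.

A function $\varphi(z) \in K(z)$ of degree $d \ge 1$ acts on $\PP^1(K)$, which carries the spherical metric
$\|x,y\|$, and on the Berkovich line $\BPP^1_K$, which carries the metric $d(x,y)$ of Favre and
Rivera-Letelier \cite{FRL} (see \S1). Accordingly it has two Lipschitz constants,
\begin{equation*}
\Lip_{\PP^1(K)}(\varphi) = \sup_{x \ne y} \frac{\|\varphi(x),\varphi(y)\|}{\|x,y\|} \ , \qquad
\Lip_\Berk(\varphi) = \sup_{x \ne y} \frac{d(\varphi(x),\varphi(y))}{d(x,y)} \ ,
\end{equation*}
the suprema being taken over $\PP^1(K)$ and $\BPP^1_K$ respectively. The second enters the
quantitative equidistribution theorem of \cite{FRL}, and Rumely and Winburn \cite{RW} gave explicit bounds for both.

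The aim of this note is a short proof of their main theorem, Theorem \ref{MainThm} below.
The argument also improves their algebraic bound, which we state first.
Write $\varphi = [F:G]$, where $F, G \in K[X,Y]$ are forms of degree $d$, scaled so that the largest absolute value
among their coefficients is $1$. Such a pair is called a {\em normalized representation},
and one puts $|\Res(\varphi)| = |\Res(F,G)|$.

\begin{theorem} \label{ResThm}
Every $\varphi(z) \in K(z)$ of degree $d \ge 1$ satisfies
\begin{equation*}
\Lip_{\PP^1(K)}(\varphi) \le \frac{1}{|\Res(\varphi)|} \ , \qquad
\Lip_\Berk(\varphi) \le \max\Big( \frac{1}{|\Res(\varphi)|} \, , \frac{d}{|\Res(\varphi)|^{1/d}} \Big) \ .
\end{equation*}
\end{theorem}

The first inequality is part of (\cite{RW}, Theorem 0.1). The bound given there in place of the second is
$\max\big(d/|\Res(\varphi)|, \, 1/|\Res(\varphi)|^d\big)$.

\smallskip
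The main theorem of \cite{RW} involves two geometric invariants introduced in that paper.
The {\em Gauss Image Radius} is
\begin{equation*}
\GIR(\varphi) \ = \ \diam_G(\varphi(\zeta_G)) \ ,
\end{equation*}
where $\zeta_G$ is the Gauss point and $\diam_G$ is the diameter relative to it.
For the other, let $\cB(a,r)^-$ be the open ball in $\BPP^1_K$ whose set of classical points is
$B(a,r)^- = \{z \in \PP^1(K) : \|z,a\| < r\}$. The {\em Ball-Mapping Radius} $B_0(\varphi)$ is the supremum
of the $r \in (0,1]$ such that
\begin{equation} \label{BallCondition}
\text{$\varphi(\cB(a,r)^-)$ is a ball for every $a \in \PP^1(K)$.}
\end{equation}

\begin{theorem}[Rumely--Winburn; \cite{RW}, Theorem 0.2] \label{MainThm}
Every $\varphi(z) \in K(z)$ of degree $d \ge 1$ satisfies
\begin{equation*}
\Lip_\Berk(\varphi) \ \le \ \max\Big( \frac{1}{\GIR(\varphi) \cdot B_0(\varphi)^d} \, ,
\frac{d}{\GIR(\varphi)^{1/d} \cdot B_0(\varphi)} \Big) \ .
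\end{equation*}
\end{theorem}

We deduce both theorems from a bound involving only one constant. Given a normalized representation $(F,G)$, put
\begin{equation*}
\mu(\varphi) \ = \ \inf_{\substack{(X,Y) \in K^2 \\ \max(|X|,|Y|) = 1}} \max\big(|F(X,Y)|,|G(X,Y)|\big) \ .
\end{equation*}

\begin{theorem} \label{MuThm}
Every $\varphi(z) \in K(z)$ of degree $d \ge 1$ satisfies
\begin{equation*}
\Lip_{\PP^1(K)}(\varphi) \le \frac{1}{\mu(\varphi)} \ , \qquad
\Lip_\Berk(\varphi) \le \max\Big( \frac{1}{\mu(\varphi)} \, , \frac{d}{\mu(\varphi)^{1/d}} \Big) \ .
\end{equation*}
\end{theorem}

It is classical that $\mu(\varphi) \ge |\Res(\varphi)|$, and factoring a single polynomial shows that
$\mu(\varphi) \ge \GIR(\varphi) \cdot B_0(\varphi)^d$ (Proposition \ref{MuProp}).
The bounds in Theorem \ref{MuThm} are attained in every degree, with $\mu(\varphi)$ any prescribed element of
$|K^\times| \cap (0,1]$.

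\smallskip
The only earlier proof of Theorem \ref{MainThm} that we know of is the original one.
It subdivides paths by means of Rivera-Letelier's theorem on the action of $\varphi$ along a segment,
and then treats five cases, using Weierstrass preparation, Newton polygons, the annulus mapping theorem,
and a maximization over three integer parameters. None of this is needed here.
In \cite{RW} the coordinate on the target is chosen so that $\varphi$ has no poles in a given ball,
and the image of a segment must then be followed wherever it goes.
We choose coordinates in which the endpoints of a segment and their images all lie on $[0,\zeta_G]$.
What remains is to differentiate a quotient of two monomials, whose denominator is at least $\mu(\varphi)$.

Several ideas are retained from \cite{RW}: cutting paths into radial segments and differentiating a piecewise
monomial function (\S2 there), factoring to compare sizes at two radii (Lemma 5.5), and using the convexity
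of $t \mapsto tH^{1/t}$ (Lemma 5.3). On classical points it is standard to derive Lipschitz estimates from a lower bound for
$\max(|F|,|G|)$; Kawaguchi and Silverman (\cite{KS}, \S2) obtain the constant
$|\Res(\varphi)|^{-2}$ in this way for morphisms of $\PP^N$.

\smallskip
The note is arranged as follows. Notation and background are collected in \S1.
In \S2 we reduce the problem to one about a function of a real variable, and estimate that function.
In \S3 we compare $\mu(\varphi)$ with $\GIR(\varphi)$ and $B_0(\varphi)$.
The three theorems are deduced in \S4, and \S5 contains examples where the bounds are attained.

\section{The Berkovich Projective Line}

We need only basic facts about $\BPP^1_K$, for which see (\cite{BR}, Chapters 1, 2 and 9).

For $a \in K$ and $r > 0$, let $\zeta_{a,r} \in \BPP^1_K$ be the point attached to the disc $|z-a| \le r$.
We call these {\em disc points}; they are the points of types II and III, and $\zeta_G = \zeta_{0,1}$.
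Any two points $x, y \in \BPP^1_K$ are joined by a unique segment $[x,y]$, whose interior $(x,y)$ consists of disc points.
A nonconstant $\varphi(z) \in K(z)$ takes disc points to disc points.
It is continuous, so the image of a segment is path-connected, and
\begin{equation} \label{IVT}
\varphi([x,y]) \ \supseteq \ [\varphi(x),\varphi(y)] \ .
\end{equation}

An {\em open ball} is a component of $\BPP^1_K \backslash \{\zeta_{a,r}\}$ for some disc point $\zeta_{a,r}$.
Its image under $\varphi$ is an open ball or the whole of $\BPP^1_K$.
Since $\zeta_{a,r}$ separates $a$ from $\infty$, an open ball never contains all of $\PP^1(K)$.

For a polynomial $f(z) = \sum a_i z^i$, put $|f|_r = \max_i |a_i| r^i$.
This extends multiplicatively to $K(z)$, and is the absolute value which defines the point $\zeta_{0,r}$.
By the definition of the action of $\varphi$, the number $|\varphi|_r$ is the absolute value of the coordinate
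function at $\varphi(\zeta_{0,r})$. Thus
\begin{equation} \label{NormFormula}
\varphi(\zeta_{0,r}) = \zeta_{a,R} \quad \Longrightarrow \quad |\varphi|_r = \max(|a|,R) \ .
\end{equation}

The diameter $\diam_G$ is continuous along segments, and on disc points is given by
\begin{equation} \label{DiamFormula}
\diam_G(\zeta_{a,r}) \ = \ \frac{r}{\max(1,|a|,r)^2} \ \le \ \min(1,r) \ .
\end{equation}
If $x \vee_G y \in [x,y]$ denotes the point where $[x,\zeta_G]$ and $[y,\zeta_G]$ first meet, then
\begin{equation*}
d(x,y) \ = \ 2\diam_G(x \vee_G y) - \diam_G(x) - \diam_G(y) \ .
\end{equation*}
This metric is continuous and additive along segments. It equals $2\|x,y\|$ on $\PP^1(K)$,
and $d(\zeta_{0,r},\zeta_{0,s}) = |r-s|$ for $r, s \in (0,1]$.

The group $\GL_2(\cO)$ fixes $\zeta_G$, preserves $\diam_G$ and both metrics, and is transitive on $\PP^1(K)$.
As in \cite{RW}, a segment is {\em radial} if it lies in some $[\xi,\zeta_G]$.
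Each $\zeta_{a,r}$ lies on $[a,\zeta_G]$ or on $[\infty,\zeta_G]$, so {\em a radial segment whose endpoints are disc points
can be moved into $(0,\zeta_G]$ by an element of $\GL_2(\cO)$}.

We say that $\Phi$ is {\em equivalent} to $\varphi$ if $\Phi = \gamma_1 \circ \varphi \circ \gamma_2$ with
$\gamma_1, \gamma_2 \in \GL_2(\cO)$. If $(F,G)$ is a normalized representation of $\varphi$, then
$\gamma_1 \circ (F,G) \circ \gamma_2$ is one of $\Phi$. The group $\GL_2(\cO)$ preserves the norm $\max(|X|,|Y|)$ on $K^2$
and is transitive on vectors of norm $1$. Hence equivalence preserves $\mu(\varphi)$,
as well as $\GIR(\varphi)$ and condition (\ref{BallCondition}).

Finally, each of $\Res(F,G) X^{2d-1}$ and $\Res(F,G) Y^{2d-1}$ has the form $UF + VG$ with $U, V \in \cO[X,Y]$
(\cite{Sil}, Proposition 2.13). Evaluating at vectors of norm $1$ gives
\begin{equation} \label{ResBound}
0 \ < \ |\Res(\varphi)| \ \le \ \mu(\varphi) \ \le \ 1 \ .
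\end{equation}

\section{Preliminary Lemmas}

In this section we bound $\Lip_\Berk(\varphi)$ by means of the real functions
\begin{equation} \label{hDef}
h_\Phi(r) \ := \ \min(1,|\Phi|_r) \ = \ \frac{|f|_r}{\max(|f|_r,|g|_r)} \ , \qquad 0 < r \le 1 \ .
\end{equation}
Here and below, $f(z) = F(z,1)$ and $g(z) = G(z,1)$, where $(F,G)$ is a normalized representation of the
rational function under consideration.

\begin{lemma} \label{ReductionLemma}
Let $\varphi(z) \in K(z)$ be nonconstant. If $h_\Phi$ is $L$-Lipschitz on $(0,1]$ for every $\Phi$ equivalent
to $\varphi$, then $\Lip_\Berk(\varphi) \le L$.
\end{lemma}

\begin{proof}
Fix $x, y \in \BPP^1_K$. Since the metric is additive along $[x,y]$, to prove
$d(\varphi(x),\varphi(y)) \le L \cdot d(x,y)$ we may cut $[x,y]$ at any point and treat the two pieces separately.
Cutting at $x \vee_G y$, we may suppose $[x,y]$ is radial.
By (\ref{IVT}), some point of $[x,y]$ maps to $\varphi(x) \vee_G \varphi(y)$.
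Cutting there, we may suppose $[\varphi(x),\varphi(y)]$ is radial too.
We may also suppose $\varphi(x) \ne \varphi(y)$.

Take $u', v' \in (\varphi(x),\varphi(y))$. By (\ref{IVT}) they have preimages $u, v \in (x,y)$.
The segments $[u,v]$ and $[u',v']$ are radial and end at disc points, so there are
$\gamma_1, \gamma_2 \in \GL_2(\cO)$ and $r, s, R, S \in (0,1]$ with
\begin{equation*}
u = \gamma_2(\zeta_{0,r}) \ , \quad v = \gamma_2(\zeta_{0,s}) \ , \quad
\gamma_1(u') = \zeta_{0,R} \ , \quad \gamma_1(v') = \zeta_{0,S} \ .
\end{equation*}
For $\Phi = \gamma_1 \circ \varphi \circ \gamma_2$, formula (\ref{NormFormula}) gives $R = h_\Phi(r)$ and $S = h_\Phi(s)$. Hence
\begin{equation*}
d(u',v') \ = \ |h_\Phi(r) - h_\Phi(s)| \ \le \ L \cdot |r-s| \ = \ L \cdot d(u,v) \ \le \ L \cdot d(x,y) \ .
\end{equation*}
Now let $u'$ and $v'$ tend to $\varphi(x)$ and $\varphi(y)$ along the segment.
\end{proof}

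\begin{lemma} \label{SlopeLemma}
Let $\Phi(z) \in K(z)$ have degree $d \ge 1$, and put $\mu = \mu(\Phi)$.
Then $h_\Phi$ is Lipschitz on $(0,1]$ with constant $\max(1/\mu, \, d/\mu^{1/d})$.
\end{lemma}

\begin{proof}
Write $h = h_\Phi$. The numerator and the denominator in (\ref{hDef}) are each a maximum of finitely many monomials $c r^i$,
with $0 < c \le 1$ and $0 \le i \le d$. So $h$ is continuous, and $(0,1]$ is a finite union of intervals on each of which
both are single monomials of this kind:
\begin{equation*}
|f|_r \ = \ a r^i \ , \qquad \max(|f|_r,|g|_r) \ = \ b r^j \ .
\end{equation*}
It is enough to bound $|h'|$ inside such an interval. Put $k = |i-j|$. If $k = 0$ then $h$ is constant there,
so assume $1 \le k \le d$.

The numerator is at most $r^i$. It is also at most $r^j$, since it does not exceed the denominator.
Hence it is at most $r^{\max(i,j)} \le r^k$.
The denominator is at least $\max(|f(0)|,|g(0)|) \ge \mu$. As $h(r) \le 1$, we get
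\begin{equation*}
h(r)^k \ \le \ h(r) \ \le \ \frac{r^k}{\mu} \ , \qquad \text{and so} \qquad
|h'(r)| \ = \ k \cdot \frac{h(r)}{r} \ \le \ \frac{k}{\mu^{1/k}} \ .
\end{equation*}
The function $t \mapsto t \mu^{-1/t}$ has second derivative $(\ln \mu)^2 \, t^{-3} \mu^{-1/t} \ge 0$,
so its maximum on $[1,d]$ occurs at $t = 1$ or $t = d$.
\end{proof}

\section{The Constant $\mu(\varphi)$}

The invariants $\GIR(\varphi)$ and $B_0(\varphi)$ enter the argument only through the following inequality.

\begin{proposition} \label{MuProp}
If $\varphi(z) \in K(z)$ has degree $d \ge 1$, then
\begin{equation*}
\mu(\varphi) \ \ge \ \GIR(\varphi) \cdot B_0(\varphi)^d \ .
\end{equation*}
\end{proposition}

\begin{proof}
Fix an $r \in (0,1]$ satisfying (\ref{BallCondition}) and a vector in $K^2$ of norm $1$.
It suffices to show that $\max(|F|,|G|) \ge \GIR(\varphi) \cdot r^d$ at that vector.
Pre-composing $(F,G)$ with an element of $\GL_2(\cO)$, we may take the vector to be $(0,1)$.
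By (\ref{BallCondition}), $\varphi$ omits some value in $\PP^1(K)$ on the disc $|z| < r$.
Post-composing with an element of $\GL_2(\cO)$, we may take that value to be $0$.

Then $f(z) = c \prod_{i=1}^n (z-\alpha_i)$, with $n \le d$ and all $|\alpha_i| \ge r$.
Since $r \le 1$, we have $|\alpha_i| \ge r \max(1,|\alpha_i|) = r \, |z-\alpha_i|_1$. Taking the product,
\begin{equation*}
|F(0,1)| \ = \ |f(0)| \ \ge \ r^d \, |f|_1 \ .
\end{equation*}
Write $\varphi(\zeta_G) = \zeta_{a,R}$. Since $\max(|f|_1,|g|_1) = 1$, formulas (\ref{hDef}), (\ref{NormFormula})
and (\ref{DiamFormula}) give
\begin{equation*}
|f|_1 \ = \ \min(1,|\varphi|_1) \ \ge \ \min(1,R) \ \ge \ \GIR(\varphi) \ . \qedhere
\end{equation*}
\end{proof}

\section{Proofs of Theorems \ref{ResThm}, \ref{MainThm}, and \ref{MuThm}}

\begin{proof}[Proof of Theorem \ref{MuThm}]
Put $\mu = \mu(\varphi)$. Every $\Phi$ equivalent to $\varphi$ has degree $d$ and $\mu(\Phi) = \mu$,
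so Lemmas \ref{ReductionLemma} and \ref{SlopeLemma} give the bound for $\Lip_\Berk(\varphi)$.

For the bound on classical points, which is not needed for Theorem \ref{MainThm}, take $x, y \in \PP^1(K)$.
Spherical distances are at most $1$, so we may assume $\|x,y\| < \mu$.
Passing to an equivalent function, we may assume $y = \varphi(y) = 0$. Then $|x| = \|x,y\| < \mu$,
while $f(0) = 0$ and therefore $|g(0)| \ge \mu$. As $f, g \in \cO[z]$, we have
$|f(x)| \le |x|$ and $|g(x) - g(0)| \le |x| < \mu$. Thus $|g(x)| \ge \mu$, and
$\|\varphi(x),\varphi(y)\| \le |\varphi(x)| \le \|x,y\|/\mu$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ResThm} and \ref{MainThm}]
The bounds in Theorem \ref{MuThm} remain valid when $\mu(\varphi)$ is replaced by a smaller positive number.
By Proposition \ref{MuProp} we may replace it by $\GIR(\varphi) \cdot B_0(\varphi)^d$, which gives Theorem \ref{MainThm}.
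By (\ref{ResBound}) we may replace it by $|\Res(\varphi)|$, which gives Theorem \ref{ResThm}.
\end{proof}

\section{Examples}

The following examples account for the two terms in Theorem \ref{MuThm}; compare (\cite{RW}, \S6).
Fix $c \in K$ with $0 < |c| \le 1$.

\medskip
\noindent{\bf Example 1.} Let $d \ge 1$ and $\varphi(z) = z^d/c$. Then $(F,G) = (X^d, cY^d)$, so $\mu(\varphi) = |c|$.
We have $\varphi(\zeta_{0,r}) = \zeta_{0,r^d/|c|}$, and this lies on $(0,\zeta_G]$ for $r \le |c|^{1/d}$.
Differentiating $r^d/|c|$ at $r = |c|^{1/d}$ gives
\begin{equation*}
\Lip_\Berk(\varphi) \ \ge \ \frac{d}{\mu(\varphi)^{1/d}} \ .
\end{equation*}
When $d = 1$, the points $0$ and $c$ also show that $\Lip_{\PP^1(K)}(\varphi) \ge 1/\mu(\varphi)$.

\medskip
\noindent{\bf Example 2.} Let $d \ge 2$ and $\varphi(z) = z/(z^d+c)$. Then $(F,G) = (XY^{d-1}, X^d + cY^d)$ and
$|\Res(\varphi)| = |c|$. Evaluating at $(0,1)$ and using (\ref{ResBound}), we find $\mu(\varphi) = |c|$.
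The points $0$ and $c$ are at spherical distance $|c|$, and their images $0$ and $1/(1+c^{d-1})$ are at spherical
distance $1$. Hence
\begin{equation*}
\Lip_\Berk(\varphi) \ \ge \ \Lip_{\PP^1(K)}(\varphi) \ \ge \ \frac{1}{\mu(\varphi)} \ = \ \frac{1}{|\Res(\varphi)|} \ .
\end{equation*}

\medskip
For each $d$ and $|c|$, therefore, each bound in Theorem \ref{MuThm} is attained by one of the two examples.
Example 2 also attains both bounds in Theorem \ref{ResThm} when $|c| \le d^{-d/(d-1)}$,
since the first term in the maximum is then at least as large as the second.

\end{document}
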